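\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\Arc}{\mathrm{Arc}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hofib}{\mathrm{hofib}}
\newcommand{\co}{\colon\thinspace}

\begin{document}
\title{Which high-codimensional knots are spun about manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roseman and Takase obtained Haefliger's knotted $3$-sphere in the $6$-sphere by spinning long arcs about a torus. For $c\ge3$ and $p\le3c-6$ we determine all knots $S^p\subseteq S^{p+c}$ that can be obtained by spinning $j$-dimensional knots about submanifolds. In this range the knot group is a twisted bordism group of $BO(2)$, and the spun knots are the classes carried by the Grassmannian of $2$-planes in $\R^{j+1}$. The proof computes the homotopy groups of spaces of long knots, integrally, in the corresponding range. In all dimensions, the knots spun from $j$-dimensional knots have finite index among those that unknot in $S^{p+c+j}$. The index is a power of $2$ when $p\le3c+2j-8$. It can be even within this range and divisible by $3$ beyond it.
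\end{abstract}
\maketitle

\section{Introduction}

Spinning, which began with Artin \cite{Artin}, builds a knot from a family of knots of lower dimension. In the general form due to Roseman \cite{Roseman}, one takes a framed submanifold of codimension $j$ in the unknotted sphere and ties a varying $j$-dimensional knot in each of its normal disks. Roseman and Takase \cite{RT} showed that this construction reaches Haefliger's knots \cite{H1,H2}: spinning Budney's family of long arcs about $S^{2k-1}\times S^{2k-1}$ gives a generator of the group of knots $S^{4k-1}\subseteq S^{6k}$.

We ask which knots arise in this way. Let $C^c_p$ be the group of knots $S^p\subseteq S^{p+c}$, $c\ge3$, and let $\Gamma_j\subseteq C^c_p$ consist of the knots spun from $j$-dimensional knots. We shall see that $\Gamma_j$ is the image of Budney's graphing map $\pi_{p-j}\K_{c+j,j}\to C^c_p$, where $\K_{n,j}$ is the space of long $j$-knots in $\R^n$. The problem is thus to determine what he calls the Gromoll degree of a knot.

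Budney \cite{Budney} proved that $\Gamma_j=C^c_p$ for $j\ge p-2c+4$, and computed the first non-trivial homotopy group of $\K_{n,j}$. Sakai \cite[Remark 4.10]{Sakai} observed that the torus spinning of \cite{RT} agrees with graphing, and Koytcheff \cite{Koy} found other generators of that first group by means of links. Rational homotopy groups of $\K_{n,j}$ were computed in \cite{FTW}. Mu\~noz-Ech\'aniz \cite[Theorem B]{ME} described $\K_{n,j}$ away from the prime $2$ in the concordance embedding stable range. His splitting implies that $\Gamma_j$ has $2$-power index in $C^c_p$ for $p\le2c+2j-6$. The groups $C^c_p$ themselves were studied by Haefliger and by Milgram \cite{Milgram}; our concern is their filtration by spinning.

Our first result (Theorem~\ref{thm:main}) computes $\pi_{p-j}\K_{c+j,j}$ and $\Gamma_j$ integrally, for all $j$ and all $p\le3c-6$. The theorem of \cite{RT} belongs to the lowest case $p=2c-3$, $j=1$. Our second result (Theorem~\ref{thm:susp}) compares $\Gamma_j$ with the group of knots that unknot after $j$ suspensions. The two agree rationally in all dimensions, and away from $2$ for $p\le 3c+2j-8$. Examples show that neither qualification can be dropped, and that Budney's bound is attained for every value of $p-2c+3\geq1$.

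The tool is an invariant obtained by restricting a knot to all round circles in its domain and averaging difference quotients over weighted chords. The role of crossing chords is suggested by the order two invariant of classical knots \cite{Vas,PV,BCSS}. The connectivity estimates come from \cite{Goo,GKK}. The use of a reflection away from $2$ follows an idea of Burghelea and Lashof \cite{BL}, also used in \cite{ME}.

All manifolds and embeddings are smooth, and $c\ge3$ throughout. A map is \emph{$r$-connected} if it is bijective on $\pi_i$ for $i<r$ and onto for $i=r$. We write $X^\xi$ for a Thom spectrum, graded by the virtual rank of $\xi$, and $E$ for the Freudenthal suspension.

\section{Preliminaries}

\subsection{Haefliger's knots}\label{sub:haef}
Let $G_c$ be the space of degree one self-maps of $S^{c-1}$. Haefliger \cite{H2} proved that
\[
C^c_p\cong\pi_p\,\hofib(G_c/SO_c\to G/SO),
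\]
compatibly with the \emph{suspension} $C^c_p\to C^{c+1}_p$ induced by $S^{p+c}\subseteq S^{p+c+1}$. For a normally framed knot, the image in $\pi_p(G_c/SO_c)$ comes from the element of $\pi_pG_c$ given by mapping the normal sphere bundle $S^p\times S^{c-1}$ into the complement, which is homotopy equivalent to $S^{c-1}$. The group $C^c_p$ is finitely generated. It is finite unless $p=4k-1$ and $c\le2k+1$, when it has rank one. Suspensions between these rank one groups are rational isomorphisms.

\subsection{Graphing and scanning}
Put $n=c+j$. Usually $\K_{n,j}$ denotes the space of embeddings $\R^j\to\R^n$ that are standard outside the unit ball and carry it into the unit ball. We mostly use a spherical model. Let $V=\R^{j+1}\subseteq\R^n$ have basis $e_0,\dots,e_j$ and coordinates $x_0,\dots,x_j$. Then $\K_{n,j}$ is the space of embeddings of the unit sphere $S^j\subseteq V$ in $\R^n$ that agree with the inclusion near $\{x_0\ge0\}$ and carry $\{x_0<0\}$ into $\{x_0<0\}$. One passes from the first model to the second by inserting a small knot at $-e_0$, in a chart preserving $x_1,\dots,x_j$. We have $\pi_0\K_{c+p,p}=C^c_p$ and $\K_{n,0}\simeq *$. The group $O(j)$ acts on $\K_{n,j}$ by conjugation.

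For $j\ge2$ let $X=\K_{n,j}$. Let $Y\supseteq X$ be the space of smooth maps that satisfy the same two conditions but are only required to embed each level sphere $S^j\cap\{x_2=s\}$. Let $X_1\subseteq X$ and $Y_1\subseteq Y$ consist of the maps that preserve the coordinate $x_1$. Translating and rescaling the level spheres identifies the following two squares:
\begin{equation}\label{eq:square}
\begin{CD}
X_1@>>>X\\@VVV@VVV\\Y_1@>>>Y
\end{CD}
\qquad\qquad
\begin{CD}
\Omega\K_{n-1,j-1}@>>>\K_{n,j}\\@VVV@VVV\\\Omega^2\K_{n-1,j-2}@>>>\Omega\K_{n,j-1}.
\end{CD}
\end{equation}
The horizontal maps are \emph{graphing} and the vertical maps are \emph{scanning}.

\subsection{Concordances and arcs}\label{sub:known}
Let $\CE(P,M)$ be the space of concordance embeddings of a submanifold $P\subseteq M$, as in \cite{GKK}. We use four known facts.

\smallskip
\textbf{(A)} \cite[\S3]{Budney}, \cite{Goo}. There is a fibration $\K_{n,j}\to\CE(D^{j-1},D^{n-1})\to\K_{n-1,j-1}$ whose connecting map is graphing, and its total space is $(2c-5)$-connected. The level-preserving concordances form a contractible subspace, fibred over the same base with fibre $X_1$. Hence
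\[
\hofib(X_1\to X)\simeq\Omega\CE(D^{j-1},D^{n-1}),
\]
compatibly with scanning and with the reflection in $x_j$. Also $\pi_0X_1\cong\pi_0X$.

\textbf{(B)} \cite[\S2.6]{GKK}. The scanning map $\CE(D^k,D^m)\to\Omega\CE(D^{k-1},D^m)$ is equivalent to the inclusion $\CE(A,N\smallsetminus Q)\to\CE(A,N)$. Here $N$ is the complement in $D^m$ of a tubular neighborhood of the equator $D^{k-1}$, and $A,Q\subseteq N$ are the two halves of $D^k$. (Scanning is defined there by restriction to the two halves. Restricting to the parts $\{x_2\ge s\}$ and $\{x_2\le s\}$ identifies it with our map.)

\textbf{(C)} \cite[\S2.6 and Theorem 2.6]{GKK}. Let $D^a$ and $Q\approx D^b$ be disjoint neat disks of codimension at least $3$ in an $m$-manifold $M$. Put
\[
R(D^a)=\hofib\big(\CE(D^a,M\smallsetminus Q)\to\CE(D^a,M)\big).
\]
The scanning map $R(D^a)\to\Omega R(D^{a-1})$ is $(2(m-a-2)+(m-b-2))$-connected. The stabilization map from $R(D^a)$ to the corresponding space for $(M,D^a,Q)\times[-1,1]$ is $((2m-a-5)+(m-b-2))$-connected. By its defining formula \cite[\S2.2]{GKK}, its image is fixed by the reflection of $[-1,1]$.

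\textbf{(D)} \cite{GW,GK,Kos}. Let $\Arc(M)$ be the space of arcs with fixed ends in a connected $n$-manifold $M$ with boundary, $n\ge4$. There is a natural tower $T_r$ with $T_1\simeq\Omega S(TM)$ such that $\Arc(M)\to T_r$ is $r(n-3)$-connected. For $r\ge2$, the fibre of $T_r\to T_{r-1}$ is $\Omega^r$ of the total fibre of the cube of collapse maps between the spaces $M\vee\bigvee_SS^{n-1}$, $S\subseteq\{1,\dots,r-1\}$. For $M=D^n$ the space $T_2$ is contractible; the proof in \cite[\S3]{BCSS}, written for $n=3$, applies to every $n$.

\subsection{Deform-spinning about a submanifold}
\begin{definition}[\cite{Roseman,RT}]
Let $1\le j\le p$, let $M^{p-j}\subseteq S^p$ be a closed submanifold with framed normal bundle, and let $\Phi\co M\to\K_{c+j,j}$ be a smooth family. The knot $\Sigma_\Phi\in C^c_p$ is obtained from $S^p\subseteq S^{p+c}$ by replacing the normal disk pair $(D^{c+j},D^j)$ at each $x\in M$ by $\Phi(x)$. Let $\Gamma_j\subseteq C^c_p$ be the set of all such knots.
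\end{definition}

The construction also makes sense if $M$ has boundary and $\Phi$ is trivial near it.

\begin{prop}\label{prop:spin}
$\Gamma_j$ is the image of the iterated graphing map $\pi_{p-j}\K_{c+j,j}\to C^c_p$.
\end{prop}

\begin{proof}
Graphing is spinning about a standard sphere, with $\Phi$ trivial outside a flat disk. Conversely, let $M\subseteq\R^p$ and $\Phi$ be given, with $j<p$. The components of $\K_{c+j,j}$ form a group. So on each component $M_0$ of $M$ we can deform $\Phi$ to $\Phi'\#f$, where $f$ is a fixed knot and $\Phi'$ is trivial on a disk. If $j=1$ we can omit $f$. Otherwise $f$ can be taken to be the graph of a loop of $(j-1)$-knots, by (A). Separate the two summands onto parallel copies of $M_0$. The knot is now spun about a punctured copy of $M_0$ using $j$-knots, and about $M_0\times[-1,1]$ using $(j-1)$-knots.

We may therefore assume that each component $L$ has boundary and has codimension $l\in\{j-1,j\}$. Then $L$ has a spine of dimension at most $p-l-1$. The Stiefel manifold of $l$-frames in $\R^p$ is $(p-l-1)$-connected, so the normal frame of $L$ is homotopic to the frame of the last $l$ coordinate vectors. By Gromov's theorem on approximating tangential homotopies near a polyhedron of positive codimension \cite[\S4.4]{EM}, we can shrink $L$ towards a spine and then make it transverse to these $l$ directions by a $C^0$-small isotopy. Different components stay disjoint.

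Take the normal disks parallel to these directions, absorbing the change of framing into $\Phi$. The spun embedding then preserves the first $p-j$ coordinates, so it is an iterated graph.
\end{proof}

\section{The main theorems}

Let $\Gr_j\subseteq BO(2)$ be the Grassmannian of $2$-planes in $\R^{j+1}$, with tautological bundle $\gamma$. Let $\C_k$ be the representation of $O(2)$ on $\C$ in which the rotation by $\theta$ acts as $e^{ik\theta}$ and conjugation acts as conjugation. Write $\gamma_k$ for the associated plane bundle, and put
\[
\xi=\xi_c=c\gamma+\det\gamma-\gamma_3-\gamma_4 .
\]
This has rank $2c-3$. Thus $\pi_p(\Gr_j^\xi)$ is the bordism group of closed $(p-2c+3)$-manifolds over $\Gr_j$ whose stable normal bundle is identified with $\xi$.

\begin{thm}\label{thm:main}
For $c\ge3$ and $p\ge j\ge1$ there are homomorphisms
\[
I\co\pi_{p-j}\K_{c+j,j}\longrightarrow\pi_p(\Gr_j^\xi)
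\]
under which graphing corresponds to the inclusion $\Gr_j\subseteq\Gr_{j+1}$, and suspension to the zero section $\xi_c\subseteq\xi_c+\gamma=\xi_{c+1}$. They are bijective for $p\le3c-6$ and onto for $p=3c-5$.

Consequently, for $p\le3c-6$,
\[
C^c_p\cong\pi_p(BO(2)^\xi),\qquad
\Gamma_j\cong\operatorname{im}\big(\pi_p(\Gr_j^\xi)\to\pi_p(BO(2)^\xi)\big).
\]
\end{thm}

Let $U_j$ be the kernel of the iterated suspension $C^c_p\to C^{c+j}_p$.

\begin{thm}\label{thm:susp}
Let $c\ge3$ and $p\ge j\ge1$.
\begin{enumerate}
\item[(a)] $\Gamma_j$ is a subgroup of finite index in $U_j$. In particular, a knot of infinite order in $C^c_{4k-1}$ has a non-zero multiple in $\Gamma_j$ if and only if $c+j\ge2k+2$.
\item[(b)] The index is a power of $2$ if $p\le3c+2j-8$.
\item[(c)] Suppose that $d\ge1$, $c\ge d+3$, $2^d$ divides $c+d$, and $p=2c-3+d$. Then $\Gamma_{d+1}=C^c_p$, but some knot in $U_1$ does not lie in $\Gamma_d$.
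\item[(d)] For $C^5_{14}$, the index of $\Gamma_1$ in $U_1$ is divisible by $3$.
\end{enumerate}
\end{thm}

\section{An invariant and the proof of Theorem~\ref{thm:main}}

\subsection{Weighted chords}
A \emph{chord} of $S^1\subseteq\C$ is an unordered pair $e=\{x,y\}$, regarded as a tangent line when $x=y$. Let $Z_\triangle$ be the space of probability measures on the space of chords that are supported on the sides of an inscribed triangle, whose vertices may coincide. Let $Z$ be the union of $Z_\triangle$ with the probability measures supported on two chords that cross in the open disk. Both are compact semialgebraic sets with an action of $O(2)$. Put $W=\C_2\oplus\C_3\oplus\C_4$.

\begin{lem}\label{lem:Z}
There is an $O(2)$-equivariant homology equivalence from $Z$ to the unit sphere $S(W)=S^5$. A generator of $H_5(Z)$ orients the open manifold $Z\smallsetminus Z_\triangle$.
\end{lem}

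\begin{proof}
Define an equivariant map $(m_2,m_3,m_4)\co Z\to W$ by
\[
m_2=\int xy\,d\mu,\qquad m_3=\int xy(x+y)\,d\mu,\qquad m_4=\int x^2y^2\,d\mu .
\]
On a triangle with vertices $x,y,z$ we have $m_3=(x+y+z)m_2-xyz$, so $(m_2,m_3)\ne0$. For two crossing chords, $m_2=0$ says that they are perpendicular and have equal weights. Then $m_3=0$ says that they have the same midpoint. So $(m_2,m_3)$ vanishes exactly on the circle $\Delta$ of equally weighted perpendicular diameters, and $m_4$ maps $\Delta$ homeomorphically onto $S(\C_4)$. Normalizing gives $m\co Z\to S(W)$ with $m^{-1}(S(\C_4))=\Delta$.

Near $\Delta$, give the two chords weights $t,1-t$, and write $xy=e^{2i\theta_l}$, $x+y=2h_le^{i\theta_l}$ for $l=1,2$. At $\theta_1=0$, $\theta_2=\pi/2$, $h_1=h_2=0$, $t=1/2$ we find
\[
dm_2=2\,dt+i(d\theta_1-d\theta_2),\quad dm_3=dh_1-i\,dh_2,\quad dm_4=2i(d\theta_1+d\theta_2).
\]
So $m$ is a diffeomorphism near $\Delta$. By excision it is a homology equivalence of pairs $(Z,Z\smallsetminus\Delta)\to(S^5,S^5\smallsetminus S(\C_4))$.

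Record a pair of crossing chords by its four endpoints and a weight. This shows that $Z$ is obtained from $Z_\triangle$ by attaching $(S^1\times\Delta^3\times[0,1])/(\Z/4)$, a $4$-disk bundle with core $\Delta$. Hence $Z\smallsetminus\Delta\simeq Z_\triangle$.

Next, split the weight of each chord equally between its ends. This embeds $Z_\triangle$ in the space of probability measures on $S^1$ with at most three atoms. By Carath\'eodory's theorem on trigonometric moments, that space is a $5$-sphere, the boundary of the convex hull of the curve $(x,x^2,x^3)$. The complement of $Z_\triangle$ consists of the measures with exactly three atoms, one of mass greater than $1/2$, and is homeomorphic to $S^1\times\R^4$. By Alexander duality $Z_\triangle$ has the homology of $S^3$.

The group $H_3(S^5\smallsetminus S(\C_4))\cong\Z$ is generated by the boundary of a relative class. So $H_3(Z\smallsetminus\Delta)\cong\Z$ maps onto it, hence isomorphically. The five lemma now shows that $m$ is a homology equivalence. The last assertion holds near $\Delta$, and $Z\smallsetminus Z_\triangle$ is connected.
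\end{proof}

\subsection{The invariant}\label{sub:inv}
A pair $(P,z)$ with $P\in\Gr_j$, $z\in P^\perp\subseteq V$ and $|z|\le1$ determines the round circle $z+r\,S(P)\subseteq S^j$, where $r=\sqrt{1-|z|^2}$. For a chord $e=\{x,y\}$ of $S(P)$ and a smooth map $f\co S^j\to\R^n$, put
\[
u_e=\frac{x-y}{|x-y|},\qquad \partial_ef=\frac{f(z+rx)-f(z+ry)}{r\,|x-y|}.
\]
These are defined up to a common sign, and extend by derivatives to $x=y$ and to $r=0$.

Let $B$ be the space of quadruples $(P,z,\mu,s)$, where $(\mu,s)$ lies in the cone on the copy of $Z$ belonging to $S(P)$. The vertex of the cone is at $s=1$. Let $\partial B$ be the part where $|z|=1$ or $s=0$. Let $\mu_1$ be the rotation invariant probability measure on the diameters, and put $\mu_s=(1-s)\mu+s\mu_1$. We define a section of $\eta=\operatorname{Hom}(\gamma,\R^n)$ over $B$ by
\[
\Lambda_f(P,z,\mu,s)=\int\partial_ef\otimes u_e\,d\mu_s .
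\]
We also put $q=\int u_e\otimes u_e\,d\mu_s\in\operatorname{End}(P)$. It is positive semidefinite, and positive definite for $s>0$.

\begin{lem}\label{lem:zeros}
If $f$ is an embedding, then $\Lambda_f$ has no zeros on $\partial B$. If $f$ also preserves $x_1$, then all its zeros have $P\perp e_1$. For the inclusion there are no zeros.
\end{lem}

\begin{proof}
At a point of $\partial B$ there is a linear map $A\co P\to\R^n$ with $Au_e=\partial_ef$ for all $e$ in the support of $\mu_s$. If $|z|=1$, take the derivative of $f$. For a non-degenerate triangle, take the linear part of the affine map that agrees with $f$ at the vertices. In the remaining cases there are at most two chords, and their directions are independent. Then $\Lambda_f=Aq$ and $\langle\Lambda_f,A\rangle=\int|\partial_ef|^2d\mu_s>0$. For the inclusion this argument applies everywhere.

If $f$ preserves $x_1$, the $e_1$-component of $\Lambda_f$ is $qv$, where $v$ is the projection of $e_1$ to $P$. It is non-zero when $s>0$ and $v\ne0$.
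\end{proof}

Consider the spectrum of sections over $B$, trivialized over $\partial B$, of the fibrewise suspension spectrum of $S^\eta$. A section of $\eta$ without zeros on $\partial B$ determines a point of its infinite loop space, namely its relative Euler class: over $\partial B$ we scale the section to infinity. This construction is natural in the pair $(B,\partial B)$. For the unknot it factors through a contractible space.

By Lemma~\ref{lem:Z} we may replace the cone on $Z$ by the disk of $W$ without changing this spectrum. Atiyah duality then identifies it with $\Gr_j^\zeta$, where
\[
\zeta=\eta-\gamma^\perp-(\gamma_2+\gamma_3+\gamma_4)-T\Gr_j .
\]
Using $T\Gr_j=\gamma\otimes\gamma^\perp$, $\R^n=\gamma+\gamma^\perp+\R^{c-1}$ and $\gamma\otimes\gamma=1+\det\gamma+\gamma_2$, we get
\begin{equation}\label{eq:zeta}
\zeta=\xi+1-V,
\end{equation}
equivariantly for $O(j)$. We have therefore constructed an $O(j)$-equivariant map
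\[
I\co\K_{n,j}\longrightarrow\Omega^\infty\Gr_j^\zeta=\Omega^{\infty+j}\,\Gr_j^\xi .
\]
Suspension of knots enlarges $\eta$ by a summand $\gamma$, in which $\Lambda_f$ has component zero. This gives the assertion about suspension in Theorem~\ref{thm:main}.

For $j\ge2$ let $L_i=\{P\perp e_i\}\cong\Gr_{j-1}$. For $f\in Y$, the proof of Lemma~\ref{lem:zeros} applies over $L_2$. For $f$ in $X_1$ or $Y_1$, the zeros lie over $L_1$. Thus we have a map from the square \eqref{eq:square} to the infinite loop spaces of the square
\begin{equation}\label{eq:target}
\begin{CD}
L_1^\zeta@>>>\Gr_j^\zeta\\@VVV@VVV\\(L_1\cap L_2)^{\zeta+\gamma}@>>>L_2^{\zeta+\gamma}.
\end{CD}
\end{equation}
The left column consists of sections with support over $L_1$, and the vertical maps restrict sections to $L_2$. Under duality the horizontal maps are inclusions and the vertical maps are collapse maps.

\begin{lem}\label{lem:compat}
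On $X_1$, $Y$ and $Y_1$ these maps are the looped maps $I$ for the spaces $\K_{n-1,j-1}$, $\K_{n,j-1}$ and $\K_{n-1,j-2}$, respectively. The total fibre of \eqref{eq:target} is the sphere spectrum $S^{2c-5}$. If $j\ge3$, the reflection in $x_j$ acts on it with degree $+1$.
\end{lem}

\begin{proof}
The circles over $L_2$ are those contained in the level spheres of $x_2$, and difference quotients are unchanged by translating and rescaling. This proves the assertion for $Y$.

For $X_1$, write $\Lambda_f=(qv,\Lambda')$ as in Lemma~\ref{lem:zeros}. The homotopy $(((1-t)q+t)v,\Lambda')$ is constant over $L_1$ and has no zeros elsewhere. It ends at $(v,\Lambda')$, and $v$ is a section of $\gamma$ that vanishes transversely along $L_1$. So the Euler class is the image under the Thom isomorphism of the Euler class of $\Lambda'$ over $L_1$. The latter is the loop of invariants of the level knots. The same argument applies to $Y_1$.

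The fibre of the right vertical map is the Thom spectrum of $\zeta$ over $\Gr_j\smallsetminus L_2$. This space deformation retracts onto $\{P\ni e_2\}=\RP^{j-1}$. On the left we obtain $\RP^{j-2}$ in the same way. The quotient is a single cell, with centre $P_0=\langle e_1,e_2\rangle$ and tangent space $P_0^\perp$. By \eqref{eq:zeta}, its Thom spectrum is the sphere of
\[
P_0^\perp+\xi|_{P_0}+1-V=\xi|_{P_0}+1-P_0 .
\]
This has dimension $2c-4$, and a reflection fixing $P_0$ acts trivially on it.
\end{proof}

In particular $I$ commutes with graphing. It is additive on $\pi_0$ as well, because $\pi_0X_1\to\pi_0X$ is a surjective homomorphism.

\subsection{A total fibre}
For $j\ge2$ put $k=j-1$ and $m=n-1=c+k$, and let $\F$ be the homotopy fibre of the scanning map $\CE(D^k,D^m)\to\Omega\CE(D^{k-1},D^m)$. By (A), the total fibre of \eqref{eq:square} is $\Omega\F$.

\begin{lem}\label{lem:sphere}
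Each of the spaces $\K_{c+1,1}$ and $\F$ receives a map from $S^{2c-4}$ that is bijective on $\pi_i$ for $i\le3c-7$.
\end{lem}

\begin{proof}
For $b\ge c$ let $H(b)=\Sigma(\Omega S^c\wedge\Omega S^b)$, the homotopy fibre of $S^c\vee S^b\to S^c\times S^b$. It has one cell of dimension $b+c-1$, and its other positive-dimensional cells have dimension at least $b+2c-2$. By Freudenthal's theorem the map
\[
S^{2c-4}\to\Omega^{b-c+3}H(b)
\]
is $(3c-6)$-connected. It therefore suffices to find a $(3c-6)$-connected map from each space to one of these loop spaces. For $\K_{c+1,1}$, take the map to $T_3\simeq\Omega^3H(c)$ in (D).

By (B), $\F=R(A)$ for the disks $A,Q\subseteq N\approx S^c\times D^k$. Scanning $k$ times and using (C) gives a $(3c-6)$-connected map $\F\to\Omega^kR(*)$. The inclusion $N\smallsetminus Q\subseteq D^m$ induces an equivalence on $\CE(*,-)$. Hence $R(*)\simeq\Omega J$, where
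\[
J=\hofib\big(\CE(*,N)\to\CE(*,D^m)\big).
\]
Projecting arcs to $N$ maps the fibration $\Arc(N\times[0,1])\to\CE(*,N)\to N$ to the path fibration of $N$. It follows that $J$ is the homotopy fibre of
\[
\Arc(N\times[0,1])\longrightarrow\Arc(D^m\times[0,1])\times\Omega N .
\]
Since $N$ is parallelized by its inclusion in $D^m$, this map is an equivalence on $T_1$.

By (D), $J$ is thus the limit of a tower with layers $\Omega^rH_r$, $r\ge2$. Here $H_r$ is the total fibre of the $r$-cube of subwedges of $S^c\vee S^m\vee\dots\vee S^m$, with $r-1$ copies of $S^m$. We have $H_2=H(m)$. By the Hilton--Milnor theorem, $H_r$ has no homotopy below degree $c+(r-1)(m-1)$. So $J\to\Omega^2H(m)$ is $(c+2m-5)$-connected. After looping $k+1$ times it is $(3c+k-6)$-connected, and the composite $\F\to\Omega^{k+3}H(m)$ is the required map.
\end{proof}

\subsection{Long arcs}\label{sub:arcs}
For $j=1$ the Grassmannian is a point, $n=c+1$, and $\Gr_1^\zeta=S^{2c-4}$.

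\begin{prop}\label{prop:arcs}
The map $I\co\K_{c+1,1}\to\Omega^\infty S^{2c-4}$ is $(3c-6)$-connected.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:sphere} and Freudenthal's theorem, it suffices to show that $I$ is onto on $\pi_{2c-4}$, or equivalently on $H_{2c-4}$. We evaluate it on Budney's resolution family.

Let $f_0\co S^1\to\R^2$ be the shadow of a long trefoil. It has three transverse double points, whose chords $d_1,d_2,d_3$ cross in pairs. Let $\beta_i$ be a bump function equal to $1$ near one end of $d_i$ and to $0$ near the other five ends. For $a_i\in S^{n-3}$, the map
\[
f_a=(f_0,\ \beta_1a_1+\beta_2a_2+\beta_3a_3)\co S^1\to\R^2\times\R^{n-2}
\]
is an embedding. Fix $a_3$. The value of $I$ on the resulting cycle $S^{n-3}\times S^{n-3}$ is, up to sign, the degree of
\[
S^{n-3}\times S^{n-3}\times Z\to S^{2n-1},\qquad (a_1,a_2,\mu)\mapsto\Lambda_{f_a}(\mu)/|\Lambda_{f_a}(\mu)| .
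\]

Choose a linear injection $w\co\R^2\to0\times\R^{n-2}$, and suppose that $\Lambda_{f_a}(\mu)=Aq$ is a positive multiple of $w$. Then $q$ is invertible and $A$ has image in $0\times\R^{n-2}$. So $\partial_ef_0=0$ on the support of $\mu$, which must therefore consist of two of the chords $d_i$. For a given pair $\{d_i,d_l\}$, the equation determines $a_i$, $a_l$ and the weights uniquely. Choose $a_3$ different from the two values allowed by the pairs containing $d_3$. There is then exactly one solution, and it is supported on $\{d_1,d_2\}$.

This solution is regular. The $\R^2$-component of $\Lambda$ has invertible derivative in the four endpoints, because the double points are transverse, and it has zero derivative in the other variables. With the endpoints fixed, the remaining component is $(ta_1,(1-t)a_2)$ up to a linear isomorphism, and these are join coordinates on $S^{2n-5}$. By Lemma~\ref{lem:Z} the degree is $\pm1$.
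\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}
We prove by induction on $j$, for all $c$ at once, that $I$ is $r$-connected, where $r=3c-j-5$. The case $j=1$ is Proposition~\ref{prop:arcs}. Let $j\ge2$. By Lemma~\ref{lem:compat} and induction, $I$ is $r$-connected on $X_1$ and $(r+3)$-connected on $Y$ and $Y_1$. (For $j=2$, both $Y_1$ and its target are contractible.)

Put $\Pi_i=\pi_i(X,X_1)$ and $\Pi'_i=\pi_i(Y,Y_1)$, and use bars for the corresponding groups of \eqref{eq:target}. By the five lemma it suffices to prove:
\begin{equation}\label{eq:claim}
I\co\Pi_i\to\bar\Pi_i\ \text{ is bijective for $i<r$ and onto for $i=r$.}
\end{equation}
The Schubert cells of $\Gr_j$ outside $L_1$ have dimension at least $j-1$, and $\zeta$ has rank $2c-3-j$. Together with (A), this shows that both groups vanish for $i\le2c-5$. So we may assume $r\ge2c-4$, that is, $j\le c-1$.

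\smallskip
\emph{Step 1: $I$ is onto on $\Pi_{2c-4}$.} Put $h=2c-3-j\ge1$. The knots preserving $x_1,\dots,x_{j-1}$ form the space $\Omega^{j-1}\K_{c+1,1}$. Let $\phi$ be a based family of such knots, parametrized by $S^h$, that generates $\pi_h$ of this space. By Proposition~\ref{prop:arcs} and Lemma~\ref{lem:compat}, its invariant is supported at the plane $\langle e_0,e_j\rangle$ and generates $\pi_h$ of the sphere $S^\zeta$ over that point.

Let $D$ be the hemisphere of unit vectors $u\in\langle e_1,\dots,e_j\rangle$ with $u_1\ge0$. Choose $g_u\in SO(j)$, continuous in $u\in D$, with $g_ue_j=u$. For $u\in\partial D$ the knots $g_u\phi g_u^{-1}$ preserve $x_1$. So this family defines an element of $\Pi_{j-1+h}=\Pi_{2c-4}$. By equivariance, its invariant covers the map
\[
(D,\partial D)\to(\Gr_j,L_1),\qquad u\mapsto\langle e_0,u\rangle,
\]
by an equivalence on each fibre sphere. This is the characteristic map of the unique Schubert cell of dimension $j-1$ outside $L_1$. Hence the invariant generates $\bar\Pi_{2c-4}$.

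\smallskip
\emph{Step 2: the total fibres.} We have a map of exact sequences
\begin{equation}\label{eq:ladder}
\begin{CD}
\Pi'_{i+1}@>>>\pi_i\F@>>>\Pi_i@>>>\Pi'_i\\
@VVV@VVV@VVV@VVV\\
\bar\Pi'_{i+1}@>>>\pi^s_i(S^{2c-4})@>>>\bar\Pi_i@>>>\bar\Pi'_i,
\end{CD}
\end{equation}
in which $\Pi'_i\to\bar\Pi'_i$ is bijective for $i\le r+2$. By (A), $\Pi'_{2c-4}=0$. Step~1 and a diagram chase show that $\pi_{2c-4}\F\to\Z$ is onto.

With the map of Lemma~\ref{lem:sphere}, the composite
\[
S^{2c-5}\to\Omega S^{2c-4}\to\Omega\F\to\Omega^\infty S^{2c-5}
\]
therefore has degree $\pm1$. Both the composite and its first map are $(4c-11)$-connected, and $4c-11\ge3c-8$. By Lemma~\ref{lem:sphere}, it follows that $\pi_i\F\to\pi^s_i(S^{2c-4})$ is bijective for $i\le3c-8$ and onto for $i=3c-7$. Since $r\le3c-7$, the five lemma applied to \eqref{eq:ladder} gives \eqref{eq:claim}. This completes the induction.

\smallskip
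Finally, take $j=p$. The pair $(BO(2),\Gr_p)$ is $(p-1)$-connected and $\xi$ has rank at least $3$, so $\pi_p(\Gr_p^\xi)=\pi_p(BO(2)^\xi)$. The description of $\Gamma_j$ follows from Proposition~\ref{prop:spin}.\qed

\section{Suspension and the proof of Theorem~\ref{thm:susp}}

\subsection{Spun knots unknot}
The inclusion $\K_{n,j}\to\K_{n+j,j}$ is null-homotopic; for $j=1$ see \cite{Budney}. Use the usual model, with standard embedding $\iota$. Choose a compactly supported map $b\co\R^j\to\R^j$ that is the identity on the unit ball. The three paths
\[
(f,\,tb),\qquad((1-t)f+t\iota,\,b),\qquad(\iota,\,(1-t)b)
\]
consist of embeddings with a common compact support, and join $(f,0)$ to $(\iota,0)$. Graphing commutes with suspension, so $\Gamma_j\subseteq U_j$.

\subsection{The Grassmannian away from $2$}
\begin{lem}\label{lem:frames}
After inverting $2$, the sequence
\[
\pi_p(\Gr_j^\xi)\to\pi_p(BO(2)^\xi)\to\pi_p(BO(2)^{\xi+j\gamma})
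\]
is exact.
\end{lem}

\begin{proof}
The fibre of the second map of spectra is the Thom spectrum of $\xi$ over the sphere bundle $S(j\gamma)$. The spaces $\Gr_j$ and $S(j\gamma)$ are the homotopy orbits of $O(2)$ on, respectively, the manifold $\mathcal V$ of orthonormal $2$-frames in $\R^{j+1}$ and the sphere of $j\times2$ matrices of operator norm $1$.

Deleting the last row of a frame gives such a matrix $A$. Conversely, $1-A^{T}A$ is positive semidefinite of rank at most one, so $A$ determines the last row up to sign. The sphere of matrices is thus the quotient of $\mathcal V$ by a reflection that commutes with $O(2)$. After inverting $2$, quotients and homotopy quotients by an involution have the same homology. So $\pi_p(S(j\gamma)^\xi)[\frac12]$ is the group of coinvariants of $\pi_p(\Gr_j^\xi)[\frac12]$, and the lemma follows.
\end{proof}

\subsection{The effect of a reflection}
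Let $\rho$ be conjugation by the reflection in the last coordinate $x_j$. For an abelian group $M$ on which $\rho$ acts, write $M^-$ for the $(-1)$-eigenspace of $M[\frac12]$. This is an exact functor.

\begin{prop}\label{prop:minus}
For $j\ge2$, the map $I\co\Pi_i^-\to\bar\Pi_i^-$ is bijective for $i<3c+j-9$ and onto for $i=3c+j-9$.
\end{prop}

\begin{proof}
For $j=2$ this follows from \eqref{eq:claim}. Let $j\ge3$. The triple $(N,A,Q)$ of (B) is the product of the analogous triple one dimension lower with an interval, and $\rho$ reflects this interval. By (C), the stabilization map into $\F$ is $(3c+j-9)$-connected, and its image is fixed by $\rho$. So $(\pi_i\F)^-=0$ for $i\le3c+j-9$. By Lemma~\ref{lem:compat}, $\pi_i^s(S^{2c-4})^-=0$ for all $i$.

For $i\le3c+j-9$, the ladder \eqref{eq:ladder} therefore identifies our map with $(\Pi'_i)^-\to(\bar\Pi'_i)^-$. This is the map of the proposition for $(c+1,j-1)$ in degree $i+1$, which is bijective by induction.
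\end{proof}

\subsection{Proof of (a) and (b)}
Let $j<p\le3c+2j-8$ and $x\in U_j$; for $j=p$ there is nothing to prove. We invert $2$ throughout. The knot $x$ is the graph of a loop, and reflection in the graphing direction reverses that loop. All reflections are homotopic in $O(p)$, so $\rho x=-x$.

Since $x$ suspends to zero, Lemma~\ref{lem:frames} shows that $I(x)$ is the image of some $\tau\in\pi_p(\Gr_j^\xi)$. We graph in the first coordinates, so all the graphing maps below commute with $\rho$. We may thus take $\tau$ in the $(-1)$-eigenspace.

We show by descending induction on $l$, from $p$ to $j$, that $x$ is the graph of some $y_l\in(\pi_{p-l}\K_{c+l,l})^-$ such that $I(y_l)$ is the image of $\tau$. Start with $y_p=x$. For $l>j$ we have
\[
p-l+1\le3c+l-9 .
\]
The invariant of $y_l$ vanishes in $\bar\Pi^-_{p-l}$. By the injectivity in Proposition~\ref{prop:minus}, $y_l$ is the graph of some $y'\in(\pi_{p-l+1}\K_{c+l-1,l-1})^-$. The difference between $I(y')$ and the image of $\tau$ is the boundary of an element of $\bar\Pi^-_{p-l+1}$. By the surjectivity in Proposition~\ref{prop:minus}, we can correct $y'$ by the boundary of an element of $\Pi^-_{p-l+1}$ to obtain $y_{l-1}$.

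Thus $\Gamma_j[\frac12]=U_j[\frac12]$. Since $C^c_p$ is finitely generated, (b) follows.

By \S\ref{sub:haef}, $U_j$ is finite unless $p=4k-1$ and $c\le2k+1<c+j$. In that case $p\le2c+2j-5\le3c+2j-8$, so (b) applies. This proves (a).\qed

\subsection{Proof of (c)}
We have $p\le3c-6$, so Theorem~\ref{thm:main} applies. The pair $(BO(2),\Gr_{d+1})$ is $d$-connected, which gives Budney's equality $\Gamma_{d+1}=C^c_p$.

Let $\ell$ be the tautological line bundle over $\RP^d$, and map $\RP^d\to BO(2)$ by $\gamma=\ell+1$. Each $\gamma_k$ pulls back to $\ell+1$, so $\xi$ pulls back stably to $(c-1)\ell$. The stable normal bundle of $\RP^d$ is $-(d+1)\ell$, and $2^d\ell$ is stably trivial. As $2^d$ divides $c+d$, the manifold $\RP^d$ represents a class in $\pi_p(BO(2)^\xi)\cong C^c_p$.

This class lies in $U_1$, because $\ell+1$ has a nowhere zero section. The Stiefel--Whitney class $w_d(-\gamma)$ is non-zero on $\RP^d$. It vanishes on $\Gr_d$, where $\gamma^\perp$ has rank $d-1$. So the class does not lie in $\Gamma_d$.\qed

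\subsection{Proof of (d)}
Let $\ev\co G_c\to S^{c-1}$ be evaluation at a point.

\begin{lem}\label{lem:gauss}
Let $c$ be odd. Suppose that a knot in $\Gamma_1\subseteq C^c_p$ and an element $g\in\pi_pG_c$ have the same image in $\pi_p(G_c/SO_c)$. Then $2E\,\ev(g)=0$ in $\pi_{p+1}S^c$.
\end{lem}

\begin{proof}
Suppose first that $g$ comes from $SO_c$. Rotating the first column through the second shows that $\ev(g)$ is unchanged by the antipodal map, which has degree $-1$. So $2E\,\ev(g)=0$. It therefore suffices to find one normal framing of the knot whose class $g'\in\pi_pG_c$ has $E\,\ev(g')=0$.

Write the knot as the graph of a family $f_y$, $y\in D^{p-1}$, of long arcs in $\R^{c+1}$, in the usual model. For $-1\le s\le t\le1$ let $\sigma_y(s,t)\in S^c$ be the direction of $f_y(t)-f_y(s)$, and the unit tangent if $s=t$. This map of a triangle sends the sides $s=-1$ and $t=1$ into the hemisphere $\{x_1>0\}$, and the two ends of the diagonal to $e_1$. The space of such maps is contractible. So we can contract the family $\sigma_y$ to the constant map $e_1$, relative to $\partial D^{p-1}$. Lifting the standard frame backwards along this contraction on the diagonal gives a normal framing. Let $v$ be its first vector. Then $\ev(g')$ is the class of the push-off $f_y+\varepsilon v_y$ in the complement of the knot.

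For $(y,z)$ in the complement, the directions of $z-f_y(s)$, $s\in\R$, form a path from $e_1$ to $-e_1$. This defines a map from the suspension of the complement to $S^c$, of degree $\pm1$ on the suspension of a meridian. Hence $\pm E\,\ev(g')$ is represented by the Gauss map, which sends $(y,s,t)$ to the direction of $f_y(t)+\varepsilon v_y(t)-f_y(s)$. Up to homotopy this map is $\sigma_y(s,t)$ for $s<t$ and $-\sigma_y(t,s)$ for $s>t$, joined along the diagonal by half great circles through $v$. Our contraction deforms it to the Gauss map of the standard framed unknot. Throughout, its boundary values avoid the negative of the standard normal vector. So $E\,\ev(g')=0$.
\end{proof}

By Toda \cite[Chapter XIII]{Toda}, the element $\alpha=\alpha_1(3)\circ\alpha_2(6)\in\pi_{13}S^3$ has order $3$, with $E^2\alpha\ne0$ and $E^4\alpha=0$. Indeed, the $3$-primary parts of $\pi_{15}S^5$ and $\pi_{17}S^7$ are $\Z/9$ and $\Z/3$, and $E^2\alpha$ is three times a generator of the first.

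Let $F_c\subseteq G_{c+1}$ be the subspace of based maps. Suspension gives $F_4\subseteq G_5\subseteq F_5\subseteq G_6$. The map
\[
\pi_{14}S^4\cong\pi_{14}(G_5,F_4)\longrightarrow\pi_{14}(F_5,F_4)
\]
is induced by a map of homotopy fibres $\Omega S^4\to\Omega^4\hofib(S^4\to\Omega S^5)$. Since the target is a fourfold loop space, the restriction to $S^3\subseteq\Omega S^4$ factors through $\Omega^4S^7$. So $E\alpha$ maps to zero. By the exact sequence of the triple, there is an element of $\pi_{15}(F_5,G_5)$ whose boundary $g\in\pi_{14}G_5$ satisfies $\ev(g)=\pm E\alpha$.

Under the maps
\[
\hofib(G_5\to F_5)\to\hofib(G_5\to G_6)\to\hofib(G_5/SO_5\to G/SO)
\]
this element gives a knot $x\in C^5_{14}$, which has the same image as $g$ in $\pi_{14}(G_5/SO_5)$. Its suspension factors through the contractible space $\hofib(G_6\to G_6)$, so $x\in U_1$. Since $E\,\ev(g)=\pm E^2\alpha$ has order $3$, Lemma~\ref{lem:gauss} shows that $Nx\notin\Gamma_1$ whenever $N$ is prime to $3$. This proves (d).\qed

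\section{Remarks}

\begin{remark}
Let $p=2c-3$, let $M\subseteq S^p$ be any closed framed hypersurface, and let $\Phi\co M\to\K_{c+1,1}$ be any family. Spinning about a framed bordism gives a concordance, and concordant knots are isotopic \cite{Hudson}. Regions where $\Phi$ is trivial can be discarded. So $\Sigma_\Phi$ depends only on the Pontryagin--Thom class of $(M,\Phi)$ in
\[
\pi_p(\Sigma\K_{c+1,1})\cong H_{2c-4}(\K_{c+1,1})\cong\Z .
\]
By Theorem~\ref{thm:main}, $\Sigma_\Phi$ is $\Phi_*[M]$ times a generator of $C^c_{2c-3}$. Together with the computation in \S\ref{sub:arcs}, this recovers the theorem of Roseman and Takase, for every embedding of $S^{c-2}\times S^{c-2}$ and for both parities of $c$. More generally, for $p\le3c-6$ the knots spun about hypersurfaces are exactly the image of the stable stem $\pi^s_{p-2c+3}$ on the bottom cell of $BO(2)^\xi$.
\end{remark}

\begin{remark}
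The bound $p\le3c-6$ in Theorem~\ref{thm:main} cannot be raised by one. We have $C^3_4\cong\Z/12$ \cite{H2}, whereas $\pi_4(BO(2)^{\xi_3})$ has order at most $4$ by the Atiyah--Hirzebruch spectral sequence. Theorem~\ref{thm:susp}(d) shows that some bound on $p$ is needed in (b). We do not know the best such bound, and for $p>3c-6$ we have not determined $\Gamma_j$ at the prime $2$.
\end{remark}

\end{document}
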